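\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{S^{*}\Rn}
\newcommand{\HF}[1]{\mathcal{H}^{#1}_{FIO}}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\veps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Na}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Sharp invariance and embeddings for $\HF{p}$]{Sharp invariance and embedding theorems for the Hardy spaces for Fourier integral operators}
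\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact order, endpoint included, at which Fourier integral operators with symbols in $S^{m}_{\rho,\delta}$ are bounded on the Hardy spaces $\HF{s,p}(\Rn)$, for all $0\leq\rho\leq1$, $0\leq\delta<1$, $0<p\leq\infty$ and $s\in\R$. Our result contains the invariance theorem of Liu, Rozendaal and Song, removes its global graph hypothesis, and shows that its symbol class is maximal within a natural scale. We also strengthen their Sobolev embeddings, by finding all embeddings between $\HF{s,p}(\Rn)$ and the Besov and Triebel--Lizorkin spaces.
\end{abstract}

\maketitle

\section{Introduction}

In this article we prove optimal forms of the two central theorems about the Hardy spaces for Fourier integral operators: the invariance theorem and the Sobolev embeddings.

\subsection{Setting}

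Let $n\geq2$. A \emph{phase} is a real-valued $\Phi\in C^{\infty}(\Rn\times(\Rn\setminus\{0\}))$, positively homogeneous of degree one in $\eta$, such that $\inf|\det\partial^{2}_{x\eta}\Phi|>0$ and such that all derivatives of $\Phi$ of order at least two are bounded on $\Rn\times S^{n-1}$. For $0\leq\rho\leq\kappa\leq1$ and $0\leq\delta<1$, let $S^{m}_{\rho,\delta,\kappa}$ be the class of $a\in C^{\infty}(\R^{2n})$ with
\[
|(\eta\cdot\partial_{\eta})^{j}\partial_{x}^{\beta}\partial_{\eta}^{\alpha}a(x,\eta)|\leq C_{j,\alpha,\beta}\lb\eta\rb^{m-\rho|\alpha|+\delta|\beta|+(1-\kappa)j}
\]
for all $j,\alpha,\beta$. A radial derivative thus gains $\kappa$ powers of $\lb\eta\rb$, and $S^{m}_{\rho,\delta,\rho}$ is H\"ormander's class $S^{m}_{\rho,\delta}$. We study the operators
\[
T_{a}f(x):=(2\pi)^{-n}\int_{\Rn}e^{i\Phi(x,\eta)}a(x,\eta)\wh{f}(\eta)\ud\eta.
\]

The spaces $\HF{s,p}=\HF{s,p}(\Rn)$ are due to Smith \cite{Smith} for $p=1$, to Hassell, Portal and Rozendaal \cite{HPR} for $1<p\leq\infty$, and to Liu, Rozendaal and Song \cite{LRS} for $p<1$. We denote their quasi-norms by $\|\cdot\|_{s,p}$. The invariance theorem \cite[Theorem 3.16 and Corollary 2.17]{LRS} states that
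\begin{equation}\label{eq:inv}
\|T_{a}f\|_{s,p}\lesssim\|f\|_{s,p}\qquad(f\in\mathcal{S}(\Rn))
\end{equation}
if $a\in S^{0}_{1/2,1/2,1}$ and the following graph and low-frequency conditions hold:
\begin{itemize}
\item[(G)] $\eta\mapsto\partial_{x}\Phi(x,\eta)$ is a bijection of $\Rn\setminus\{0\}$ for every $x$;
\item[(L)] $p>\frac{n}{n+1}$, or $a$ has compact support in $x$, or $\Phi$ is linear in $\eta$, or $a$ vanishes for $\eta$ in a neighborhood of zero.
\end{itemize}
Condition (L) cannot be omitted, by \cite[Remark 3.20]{LRS}. The Sobolev embeddings \cite[Theorem 3.11]{LRS} read
\begin{equation}\label{eq:Sob}
F^{s+s(p)}_{p,2}\subseteq\HF{s,p}\subseteq F^{s-s(p)}_{p,2},\qquad s(p):=\tfrac{n-1}{2}\big|\tfrac1p-\tfrac12\big|.
\end{equation}
Together, \eqref{eq:inv} and \eqref{eq:Sob} imply the $L^{p}$ estimate of Seeger, Sogge and Stein \cite{SSS} for standard symbols.

\subsection{Motivation for the present work}

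On $L^{p}$, Fourier integral operators have been studied for all H\"ormander classes; see \cite{SSS} for $\delta=1-\rho\leq\frac12$, and \cite{DS,CIS} for the general case. On $L^{2}$ the critical order is $-\frac n2(\delta-\rho)_{+}$. Less is known on $\HF{s,p}$. For Fourier multipliers of type $\frac12$, the order $-\frac n2|\frac1p-\frac12|$ suffices by \cite[Corollary 6.3]{FLRS}. For pseudodifferential operators of type $(1,\delta)$ with $\delta>\frac12$, the bounds for rough symbols in \cite{Roz,LRS2} allow orders below $-2(n-1)(\delta-\frac12)|\frac1p-\frac12|$. One would like to know the critical order for each type, and in particular whether \eqref{eq:inv} persists beyond $S^{0}_{1/2,1/2,1}$.

As for \eqref{eq:Sob}, the exponent $s(p)$ is sharp. However, Pramanik, Rogers and Seeger \cite{PRS} showed that the Triebel--Lizorkin indices in the estimate of \cite{SSS} can be improved. This suggests that the spaces in \eqref{eq:Sob} are not the best possible.

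\subsection{Main results and techniques}

Write $t_{\flat}:=\min(t,\frac12)$, $t_{\sharp}:=\max(t,\frac12)$ and $t_{+}:=\max(t,0)$, and set
\[
\mu:=\max(1-\kappa,\delta_{\sharp}-\rho_{\flat})+(n-1)(\delta_{\sharp}-\rho_{\flat}),\qquad L(p):=\mu\big|\tfrac1p-\tfrac12\big|+\gamma(p).
\]
Here $\gamma(p):=A_{1}:=A_{2}:=0$ if $\delta<\rho$. If $\delta\geq\rho$, then
\[
A_{1}:=\delta-\rho+(n-1)(\delta_{\flat}-\rho_{\flat}),\qquad A_{2}:=(n-1)(\delta_{\sharp}-\rho_{\sharp}),
\]
so that $A_{1}+A_{2}=n(\delta-\rho)$. In that case $\gamma(p):=\frac{A_{1}}{p}+\frac{A_{2}}{2}$ for $p\geq2$, and
\begin{equation}\label{eq:gamma}
\gamma(p):=\tfrac{A_{1}}{2}+\max_{\rho_{\sharp}\leq t\leq\delta_{\sharp}}\Big((n-1)(t-\rho_{\sharp})\big(1-\tfrac1p\big)-\big(t+\rho-\tfrac32\big)_{+}\big(\tfrac1p-\tfrac12\big)\Big)_{+}
\end{equation}
for $p\leq2$. Note that $\gamma$ also vanishes for $\delta=\rho$.

\begin{theorem}\label{thm:FIO}
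Let $0\leq\rho\leq\kappa\leq1$, $0\leq\delta<1$, $0<p\leq\infty$ and $m,s\in\R$.
\begin{enumerate}
\item If $m\leq-L(p)$, then \eqref{eq:inv} holds for every phase $\Phi$ and every $a\in S^{m}_{\rho,\delta,\kappa}$ satisfying \textup{(L)}.
\item Suppose that $\kappa=\rho$ or $\delta\leq\rho$. If $m>-L(p)$, then \eqref{eq:inv} fails for $\Phi(x,\eta)=x\cdot\eta$ and some $a\in S^{m}_{\rho,\delta,\kappa}$.
\end{enumerate}
\end{theorem}

So the critical order is found, and attained, for every H\"ormander class with $\delta<1$. We make four comments.
\begin{itemize}
\item For $p\neq2$, all operators with symbols in $S^{0}_{\rho,\delta,\kappa}$ satisfy \eqref{eq:inv}, given (L), if and only if $\kappa=1$ and $\delta\leq\frac12\leq\rho$. For necessity, apply (2) to the subclasses $S^{0}_{\rho,0,\kappa}$ and $S^{0}_{1,\delta}$. Hence the class in \cite{LRS} is maximal in our scale, whereas (G) is superfluous. Note that (G) is automatic for $n\geq3$.
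\item For the two types discussed above, the critical orders are $-\frac12|\frac1p-\frac12|$ and $-n(\delta-\frac12)|\frac1p-\frac12|$.
\item If $\frac12<\rho\leq\frac34$ and $\rho+\delta>\frac32$, then $L$, as a function of $1/p$, has a corner at $p=\frac{2n}{2n-1}$. In this range the theorem does not follow by interpolating between $p\leq1$ and $p=2$.
\item For $\delta=1$ no order works for all $s$. Indeed, with a suitable bump function $\chi$, the symbol $\sum_{k}2^{km}e^{-i2^{k}x_{1}}\chi(2^{-k}\eta-e_{1})$ sends $e^{i2^{k}x_{1}}\phi$ to $2^{km}\phi$ for band-limited $\phi$ and large $k$.
\end{itemize}
We do not claim sharpness for the non-H\"ormander classes with $\rho<\min(\delta,\kappa)$.

For our second result, set
\[
\sigma(p,q):=n\big(\tfrac1p-\tfrac1q\big)+\tfrac{n-1}{2}\max\big(\tfrac1q-\tfrac12,\tfrac12-\tfrac1p\big).
\]

\begin{theorem}\label{thm:emb}
Let $0<p,q,r\leq\infty$ and $s,t\in\R$. The four embeddings below fail if $p>q$ or $s-t<\sigma(p,q)$, and they hold if $p\leq q$ and $s-t>\sigma(p,q)$. If $p\leq q$ and $s-t=\sigma(p,q)$, then:
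\begin{itemize}
\item[(a)] $\HF{s,p}\subseteq B^{t}_{q,r}$ holds if and only if $r\geq p$;
\item[(b)] $\HF{s,p}\subseteq F^{t}_{q,r}$ fails if and only if $r<p=q\leq2$;
\item[(c)] $B^{s}_{p,r}\subseteq\HF{t,q}$ holds if and only if $r\leq q$;
\item[(d)] $F^{s}_{p,r}\subseteq\HF{t,q}$ fails if and only if $2\leq p=q<r$.
\end{itemize}
\end{theorem}

In particular, both sides of \eqref{eq:Sob} improve for every $p\neq2$:
\begin{align*}
F^{s+s(p)}_{p,\infty}&\subseteq\HF{s,p}\subseteq B^{s-s(p)}_{p,p}&&(0<p<2),\\
B^{s+s(p)}_{p,p}&\subseteq\HF{s,p}\subseteq F^{s-s(p)}_{p,r}&&(2<p\leq\infty,\ r>0).
\end{align*}
The exponent $\sigma(p,q)$ is determined on a single dyadic annulus, where related embeddings are known \cite{Voigt,HPRY}. The point of the theorem is the critical case, an analogue of the embeddings of Jawerth \cite{Jaw} and Franke \cite{Franke}.

The endpoints in Theorem \ref{thm:FIO} come from an inequality of Jawerth type along lines. It yields a decomposition of $\HF{s,p}$, for $p<2$, into slightly thickened wave packets with $\ell^{p}$ coefficients. We group these packets into blocks, and reduce the estimate for a block to an $\ell^{p}\to L^{2}$ bound. That bound uses the size of the intersection of two plates, as in C\'ordoba's argument \cite{Cordoba}, and this is where the exponent $\frac{2n}{2n-1}$ arises. For Theorem \ref{thm:emb} we borrow from \cite{LRS,LRS2} the idea of reaching $p=1$ by interpolation from $p<1$.

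\subsection{Organization of this article}

Section \ref{sec:prelim} contains the background that we need, as well as the packet decomposition. Theorem \ref{thm:emb} is proved in Section \ref{sec:emb}, and the two parts of Theorem \ref{thm:FIO} in Sections \ref{sec:FIO} and \ref{sec:sharp}.

\subsection{Notation and terminology}

We write $\hat\xi=\xi/|\xi|$, $x=(x_{1},x')$, $\Sp=\Rn\times S^{n-1}$ and $E=\eta\cdot\partial_{\eta}$. The \emph{spectrum} of $f$ is the support of $\wh f$, and $f$ has \emph{frequency} $\la$ if $|\xi|\eqsim\la$ on its spectrum. An $(h,b,\nu)$-\emph{box} has one side of length $h$ parallel to $\nu$, and $n-1$ sides of length $b$. Estimates involving $M$ hold for all large $M$. Implicit constants never depend on $\la$, nor on the position of the objects involved.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the results on which we rely, and we derive two tools from them.

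\subsection{Besov and Triebel--Lizorkin spaces}

Let $\psi_{0}$ be a smooth, radially decreasing function, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Set $\psi:=\psi_{0}-\psi_{0}(2\,\cdot)$, $\Delta_{0}:=\psi_{0}(D)$, and $\Delta_{k}:=\psi(2^{-k}D)$ for $k\geq1$. The quasi-norms of $B^{s}_{p,r}$ and $F^{s}_{p,r}$ are those of $(2^{ks}\Delta_{k}f)_{k}$ in $\ell^{r}(L^{p})$ and $L^{p}(\ell^{r})$, except that
\[
\|f\|_{F^{s}_{\infty,r}}:=\sup_{Q}\Big(\fint_{Q}\sum_{2^{-k}\leq l(Q)}|2^{ks}\Delta_{k}f|^{r}\Big)^{1/r},
\]
where $Q$ ranges over the dyadic cubes of side length $l(Q)\leq1$. We use the standard embeddings and dualities for these spaces \cite{Triebel,FJ}, including Jawerth's embedding $F^{s}_{p,\infty}\subseteq B^{s-n(1/p-1/q)}_{q,p}$ for $p<q$.

By \cite[Theorem 9.1]{KMM} (see also \cite[Section 8]{FJ}), complex interpolation between two Besov spaces, or between two Triebel--Lizorkin spaces, acts affinely on $(s,\frac1p,\frac1r)$. This requires one of the two spaces to have $r<\infty$ in the first case, and $p,r<\infty$ in the second.

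\subsection{Hardy spaces for Fourier integral operators}

The space $\HF{0,p}$ consists of the distributions whose wave packet transform lies in the tent space $T^{p}(\Sp)$, and $\HF{s,p}=\lb D\rb^{-s}\HF{0,p}$. Besides \eqref{eq:Sob}, we use the following facts from \cite{LRS}.

\begin{itemize}
\item[(H1)] One has $\HF{0,2}=L^{2}$, the Schwartz functions are dense for $p<\infty$, and $\|\cdot\|_{s,p}^{p}$ is subadditive for $p\leq1$. Complex interpolation acts affinely on $(s,\frac1p)$ if one of the two exponents $p$ is finite, and $(\HF{s,p})^{*}=\HF{-s,p'}$ for $1\leq p<\infty$ (Section 3.1, Propositions 3.3 and 3.6).
\item[(H2)] $\HF{s+n(1/p-1/q),p}\subseteq\HF{s,q}$ for $p\leq q$ (Proposition 3.15).
\item[(H3)] Estimate \eqref{eq:inv} holds for $a\in S^{0}_{1/2,1/2,1}$ under (G) and (L). For linear phases, and for symbols vanishing near $\eta=0$, it is derived from kernel bounds (Proposition 2.16 and Corollary 2.17) which are uniform if the bounds for $a$ and $\Phi$ are.
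\item[(H4)] There are functions $\ph_{\w}$, for $\w\in S^{n-1}$, supported where $|\xi|\geq\frac18$ and $|\hat\xi-\w|\leq2|\xi|^{-1/2}$, such that
\[
|(\w\cdot\partial_{\xi})^{j}\partial_{\xi}^{\alpha}\ph_{\w}(\xi)|\lesssim|\xi|^{\frac{n-1}{4}-\frac{|\alpha|}{2}-j}.
\]
For a standard symbol $m_{0}$ of order $\frac{n-1}{4}$ one has $m_{0}(\xi)\int\ph_{\w}(\xi)\ud\w=1$ if $|\xi|\geq\frac12$. For $p<\infty$ (Theorem 3.23),
\[
\|f\|_{s,p}\eqsim\|\psi_{0}(\tfrac D2)f\|_{p}+\Big\|\Big(\sum_{k\geq1}|2^{ks}\ph_{\w}(D)\Delta_{k}f(x)|^{2}\Big)^{1/2}\Big\|_{L^{p}(\Sp)}.
\]
\end{itemize}

For $p\leq2$, (H4) gives $\|g\|_{s,p}^{p}\lesssim\sum_{j}\|\Delta_{j}g\|_{s,p}^{p}$. Hence
\begin{equation}\label{eq:sum}
\Big\|\sum_{k}g_{k}\Big\|_{s,p}\lesssim\|(\alpha_{k})_{k}\|_{\ell^{p}}\quad\text{if}\quad\|g_{k}\|_{s\pm1,p}\leq2^{\pm k}\alpha_{k},
\end{equation}
because then $\|\Delta_{j}g_{k}\|_{s,p}\lesssim2^{-|j-k|}\alpha_{k}$.

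For $k\geq1$, let $\Theta_{k}\subseteq S^{n-1}$ be a maximal $2^{-k/2}$-separated set, with Voronoi cells $U_{k,\nu}$. Then $\Delta_{k}f=\sum_{\nu\in\Theta_{k}}f_{k,\nu}$, where
\[
f_{k,\nu}:=\int_{U_{k,\nu}}\ph_{\w}(D)\Delta_{k}m_{0}(D)f\ud\w.
\]
Given a large constant $C$, set
\[
f^{*}_{k}(x,\w):=2^{k(s+\frac{n-1}{4})}\sup\big\{|f_{k,\nu}(y)|:|\nu\cdot(x-y)|+|x-y|^{2}+|\w-\nu|^{2}\leq C2^{-k}\big\}.
\]
By \cite[Proposition 3.21]{LRS}, with the function $\Psi$ there a multiple of $\psi$, the supremum of $|\ph_{\nu}(D)\Delta_{k}g(y)|$ over such a neighborhood of $(x,\w)$ is dominated by its Hardy--Littlewood maximal function on $\Sp$, of any positive index. Apply this to $g=m_{0}(D)f$. The maximal theorem and (H4) then give, for every $C$,
\begin{equation}\label{eq:max}
\big\|\sup\nolimits_{k}f^{*}_{k}\big\|_{L^{p}(\Sp)}\lesssim\|f\|_{s,p}\qquad(0<p<\infty).
\end{equation}

\subsection{Functions of a single frequency}

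Let $\la$ be large. On functions of frequency $\la$, the operator $\ph_{\w}(D)$ is convolution with a kernel satisfying
\begin{equation}\label{eq:kernel}
|K_{\w}(x)|\lesssim\la^{\frac{3n+1}{4}}(1+\la|\w\cdot x|+\la^{1/2}|x|)^{-M}.
\end{equation}
For such functions and all $0<p\leq\infty$,
\begin{equation}\label{eq:single}
\|f\|_{s,p}\eqsim\la^{s}\|\ph_{\w}(D)f(x)\|_{L^{p}(\Sp)}.
\end{equation}
For $p<\infty$ this follows from (H4). For $p=\infty$ the lower bound follows by pairing $f$ with translates of $K_{\w}$, which are bounded in $\HF{0,1}$. The upper bound holds because the wave packet transform of $f$ lives on $O(1)$ dyadic scales and, by the identity involving $m_{0}$, is dominated by $\sup_{\w}\|\ph_{\w}(D)f\|_{\infty}$.

Our first tool turns weighted $L^{2}$ bounds into bounds in $\HF{s,p}$.

\begin{lemma}\label{lem:loc}
Let $0<p\leq2$, $\nu\in S^{n-1}$, $\la^{-1/2}\leq\vt\leq1$, $\la^{-1}\leq h\leq b$ and $b\vt\leq h$. Suppose that $g$ has frequency $\la$ and that, for a large enough $M$,
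\[
\big\|\lb(\hat\xi-\nu)/\vt\rb^{M}(h^{-1}\nu\cdot\partial_{\xi})^{j}(b^{-1}\partial_{\xi})^{\alpha}\wh g\big\|_{2}\leq1\qquad(j+|\alpha|\leq M).
\]
Then $\|g\|_{s,p}\lesssim\la^{s}(h(\tilde b\vt)^{n-1})^{\frac1p-\frac12}$, where $\tilde b:=\max(b,\la^{-1/2})$.
\end{lemma}

\begin{proof}
Let $w(x,\w):=1+|\w-\nu|/\vt+|\w\cdot x|/h+|x|/\tilde b$. Large negative powers of $w$ have integral $O(h(\tilde b\vt)^{n-1})$. By \eqref{eq:single} and H\"older's inequality, it suffices to bound $w^{N}\ph_{\w}(D)g$ in $L^{2}(\Sp)$ for a given $N$.

Use Plancherel's theorem in $x$ and Leibniz' rule. Any number of derivatives $h^{-1}\w\cdot\partial_{\xi}$ and $\tilde b^{-1}\partial_{\xi}$, applied to $\ph_{\w}(\xi)$, give a function with $L^{2}(\mathrm{d}\w)$ norm $O(1)$. On its support, $|\w-\nu|/\vt\lesssim\lb(\hat\xi-\nu)/\vt\rb$. The derivatives that fall on $\wh g$ are controlled by the hypothesis, since
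\[
h^{-1}\w\cdot\partial_{\xi}=h^{-1}\nu\cdot\partial_{\xi}+\tfrac{b\vt}{h}\,\tfrac{\w-\nu}{\vt}\cdot b^{-1}\partial_{\xi}.\qedhere
\]
\end{proof}

\subsection{Packet decomposition}

Fix $0<\veps\leq\frac12$. For $\la=2^{k}$, set $h_{0}:=\la^{\veps-1}$ and
\[
\Gamma(\nu):=\{\eta:\la/4\leq|\eta|\leq4\la,\ |\hat\eta-\nu|\leq8\la^{-1/2}\}.
\]
A \emph{packet} at $(y,\nu)$ is a function $u$ with spectrum in $\Gamma(\nu)$ such that
\[
\big\|(1+h_{0}^{-1}|\nu\cdot(x-y)|+\la^{1/2}|x-y|)^{M}u(x)\big\|_{L^{2}_{x}}\leq C_{M}\quad\text{for all }M.
\]
For each $\nu\in\Theta_{k}$, tile $\Rn$ by $(h_{0},\la^{-1/2},\nu)$-boxes. Let $I_{k}$ be the set of pairs $i=(y_{i},\nu_{i})$, where $\nu_{i}\in\Theta_{k}$ and $y_{i}$ is the center of a tile for $\nu_{i}$. The symbol $u_{i}$ always denotes a packet at $(y_{i},\nu_{i})$. The $\Gamma(\nu)$ have bounded overlap, so the weighted Cauchy--Schwarz inequality gives
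\begin{equation}\label{eq:Bessel}
\Big\|\sum_{i\in I_{k}}c_{i}u_{i}\Big\|_{2}\lesssim\|c\|_{\ell^{2}}.
\end{equation}

The class of packets at $(y,\nu)$ is preserved by multiplication by $\la^{1/2}(x-y)$ and by $h_{0}^{-1}\nu\cdot(x-y)$. It is also preserved by \emph{admissible} Fourier multipliers. These are the ones that are bounded on $\Gamma(\nu)$, with all their derivatives, in the coordinates $(r,v)\in\R\times\nu^{\perp}$ given by $\eta=\la r\nu+\la^{1/2}v$. For large $\la$ we obtain two rules.
\begin{itemize}
\item[(P1)] Applying $\la^{1/2}\partial_{\eta}$ or $(\la h_{0})^{-1}E$ to $e^{iy\cdot\eta}\wh u(\eta)$ gives a function of the same form.
\item[(P2)] Let $\beta$ be homogeneous of degree one, with derivatives of order at least two bounded on $S^{n-1}$. Let $b\geq\la^{-1/2}$ and $h\geq b\la^{-1/2}$. If $|\beta(\nu)|\lesssim h$ and $|\partial\beta(\nu)|\lesssim b$, then $(\la h)^{-1}\beta$ and $b^{-1}\partial\beta$ are admissible.
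\end{itemize}
For (P2), apply Taylor's formula to $\beta(\eta)=\la r\beta(\nu+\la^{-1/2}v/r)$ and to $\partial\beta(\eta)=\partial\beta(\nu+\la^{-1/2}v/r)$.

The following lemma is the reason for thickening the usual packets by a factor $\la^{\veps}$.

\begin{lemma}\label{lem:line}
Let $0<p<2$, let $g_{k}:\R\to[0,\infty)$ be measurable, and set $G(x):=\sup_{k\geq1}\sup_{|t|<2^{-k}}g_{k}(x+t)$. Then
\[
\sum_{k\geq1}2^{-k\veps}\int_{\R}\Big(2^{k}\int_{|t|\leq2^{k(\veps-1)}}g_{k}(x+t)^{2}\ud t\Big)^{p/2}\ud x\lesssim\int_{\R}G^{p}.
\]
\end{lemma}

\begin{proof}
Since $2/p>1$, the left-hand side is a monotone norm of the sequence $(g_{k}^{p})_{k}$. Write $g_{k}^{p}=\int_{0}^{\infty}\ind_{\{g_{k}^{p}>\alpha\}}\ud\alpha$. The set $\{g_{k}^{p}>\alpha\}$ is covered by those components of the open set $\{G^{p}>\alpha\}$ that have length at least $2^{-k}$. By Minkowski's inequality, it thus suffices to prove the bound $O(|I|)$ when $I$ is an interval, $g_{k}=\ind_{I}$ for $2^{k}|I|\geq1$, and $g_{k}=0$ otherwise. Then the $k$-th term is at most a constant times
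\[
2^{-k\veps}\max(|I|,2^{k(\veps-1)})\min(2^{k}|I|,2^{k\veps})^{p/2}=|I|\min(2^{k}|I|,2^{k\veps})^{\frac p2-1},
\]
and the sum over $2^{k}|I|\geq1$ is $O(|I|)$.
\end{proof}

\begin{proposition}\label{prop:packets}
Let $0<p<2$ and $f\in\HF{s,p}$. Then $\Delta_{k}f=\sum_{i\in I_{k}}c_{i}u_{i}$ for all $k\geq1$, with packets $u_{i}$ and coefficients such that
\[
\sum_{k\geq1}2^{k(s+\frac n2-\frac np)p}\sum_{i\in I_{k}}|c_{i}|^{p}\lesssim\|f\|_{s,p}^{p}.
\]
\end{proposition}

\begin{proof}
Let $R$ be the tile of $i=(y,\nu)$, and let $\chi_{\nu}$ be admissible, supported in $\Gamma(\nu)$ and equal to $1$ on the spectrum of $f_{k,\nu}$. Set $c_{i}:=\|f_{k,\nu}\|_{L^{2}(R)}$ and $c_{i}u_{i}:=\chi_{\nu}(D)(\ind_{R}f_{k,\nu})$. By Young's inequality, $u_{i}$ is a packet.

Let $(x,\w)\in R\times U_{k,\nu}$. On the slice $\{z\in R:\nu\cdot(z-x)=t\}$ one has $\la^{s+\frac{n-1}{4}}|f_{k,\nu}(z)|\leq f_{k}^{*}(x+t\w,\w)$. Hence
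\[
\la^{s+\frac n2}c_{i}\lesssim\Big(\la\int_{|t|\leq h_{0}}f^{*}_{k}(x+t\w,\w)^{2}\ud t\Big)^{1/2}.
\]
Raise this to the power $p$, and average over $R\times U_{k,\nu}$, which has measure $\eqsim\la^{\veps-n}$. Then sum over $i$ and $k$, and apply Lemma \ref{lem:line} on each line parallel to $\w$. The claim now follows from \eqref{eq:max}, with a larger constant $C$.
\end{proof}

\section{Embeddings}\label{sec:emb}

In this section we prove Theorem \ref{thm:emb}.

\subsection{Sufficiency}

By the elementary embeddings, we may suppose that $p\leq q$ and $s-t=\sigma(p,q)$. Any fixed number of pieces $\Delta_{k}f$ can be handled using \eqref{eq:Sob} and Bernstein's inequality. In the coordinates $(\frac1p,\frac1q)$, the function $\sigma$ is affine on each of the convex regions
\[
\mathrm{I}:=\{p\leq q,\ \tfrac1p+\tfrac1q\geq1\},\qquad\mathrm{II}:=\{p\leq q,\ \tfrac1p+\tfrac1q\leq1\}.
\]

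\emph{Part \textup{(a)}.} We may let $r=p$. First suppose that $p=q<1$. We claim that, if $0\leq\beta_{k,\nu}\leq G$ on $U_{k,\nu}$ for numbers $\beta_{k,\nu}$ and a function $G$, then
\begin{equation}\label{eq:sphere}
\sum_{k}2^{-k\frac{n-1}{2}}\Big(\sum_{\nu\in\Theta_{k}}\beta_{k,\nu}\Big)^{p}\lesssim\int_{S^{n-1}}G^{p}.
\end{equation}
The left-hand side is a norm of $(\beta_{k,\nu}^{p})$, so as in Lemma \ref{lem:line} we may suppose that $G=\ind_{U}$. At most $N_{k}:=C2^{k(n-1)/2}|U|$ cells $U_{k,\nu}$ lie in $U$. So the sum is bounded by a multiple of $|U|\sum_{N_{k}\geq1}N_{k}^{p-1}\lesssim|U|$, which proves \eqref{eq:sphere}. Now take $\beta_{k,\nu}=2^{k(s+\frac{n-1}{4})}|f_{k,\nu}(x)|$ and $G=\sup_{k}f_{k}^{*}(x,\cdot)$. Integration over $x$ and \eqref{eq:max} give (a).

Next, let $p\leq1$ and $q=\infty$, so that $\sigma(p,q)=\frac np-\frac n2+\frac{n+1}{4}$. Packets satisfy $\|u_{i}\|_{\infty}\lesssim2^{k(n+1)/4}$, so (a) follows from Proposition \ref{prop:packets}.

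The cases $p=q=2$ and $p=q=\infty$ are contained in \eqref{eq:Sob}. Interpolation now gives first the ray $p=q\leq2$, then region I, and then region II.

\emph{Part \textup{(b)}.} For $p=q\leq2$ this follows from (a). Let $q=\infty$. By H\"older's inequality, it suffices to find a $c>0$ such that
\begin{equation}\label{eq:cube}
2^{kt}\fint_{Q}|\Delta_{k}f|\lesssim(2^{k}l)^{-c}\|f\|_{s,p}
\end{equation}
for all cubes $Q$ of side length $l\in[2^{-k},1]$.

For $1<p<\infty$, (a) gives $f\in B^{t+n/q_{1}}_{q_{1},\infty}$ with $q_{1}=\max(p,p')$, and \eqref{eq:cube} follows from H\"older's inequality. The case $p<1$ reduces to $p=1$, by (H2). For $p=1$, tile $\Rn$ for each $\nu$ by $(2^{-k},2^{-k/2},\nu)$-boxes $R$. Then $|R\cap Q|\lesssim(2^{k}l)^{-1}|Q|$, so
\[
\fint_{Q}|\Delta_{k}f|\lesssim(2^{k}l)^{-1}\sum_{\nu,R}\sup_{R}|f_{k,\nu}|\lesssim(2^{k}l)^{-1}2^{-kt}\|f_{k}^{*}\|_{L^{1}(\Sp)}.
\]
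For $p=\infty$, \eqref{eq:single} gives $\|f_{k,\nu}\|_{\infty}\lesssim2^{-k(t+\frac{n-1}{2})}\|f\|_{s,\infty}$. Choose $\phi$ with spectrum in $\{|\xi|\leq\frac{1}{4l}\}$, with $|\phi|\geq1$ on $Q$ and with $\|\phi\|_{2}^{2}\lesssim|Q|$. The spectra of the $\phi f_{k,\nu}$ overlap $O((1+2^{-k/2}l^{-1})^{n-1})$ times. By Plancherel's theorem,
\[
2^{2kt}\fint_{Q}|\Delta_{k}f|^{2}\lesssim\big(2^{-k/2}+(2^{k}l)^{-1}\big)^{n-1}\|f\|_{s,\infty}^{2}.
\]
This proves \eqref{eq:cube}, and thus (b) for $q=\infty$ and all $r>0$.

Each remaining point of I or II is a proper convex combination of two points of the same region, one with $q_{0}=\infty$ and one with $q_{1}<\infty$. At the second point, (a) gives (b) with $r_{1}=q_{1}$. Now interpolate, and let $r_{0}\downarrow0$.

\emph{Part \textup{(c)}.} We may let $r=q$. If $q\leq1$, then $B^{s}_{p,q}\subseteq B^{t+s(q)}_{q,q}\subseteq F^{t+s(q)}_{q,2}$, and \eqref{eq:Sob} applies. If $q>1$ and $p\geq1$, then (c) is dual to (a), since $\sigma(q',p')=\sigma(p,q)$. If $p<1<q$, first use that $B^{s}_{p,q}\subseteq B^{s-n(1/p-1)}_{1,q}$.

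\emph{Part \textup{(d)}.} If $q=\infty$ or $p=q\geq2$, then this follows from (c). In all other cases we may let $r=\infty$. For $p>1$ the statement is dual to (b) with $r=1$. For $p\leq1$ and $p<q<\infty$, combine (c) with Jawerth's embedding into a space with integrability $p_{1}\in(p,q)$, where $\frac{1}{p_{1}}+\frac1q\geq1$.

It remains to consider $p=q\leq1$, and we may let $t=0$. For a dyadic cube $Q$ of side length $2^{-k}$, set $d_{Q}:=2^{ks}\sup_{Q}|\Delta_{k}f|$. By Peetre's inequality, $G:=\sup_{Q}d_{Q}\ind_{Q}$ satisfies $\|G\|_{p}\lesssim\|f\|_{F^{s}_{p,\infty}}$. For $j\in\Z$, let $P$ range over the maximal dyadic cubes of side length at most $1$ in $\{G>2^{j}\}$. Let $g_{j,P,k}$ be the restriction of $\Delta_{k}f$ to the union of those $Q\subseteq P$ with $l(Q)=2^{-k}$ and $2^{j}<d_{Q}\leq2^{j+1}$. Then $\Delta_{k}f=\sum_{j,P}\tilde\Delta_{k}g_{j,P,k}$, where $\tilde\Delta_{k}:=\Delta_{k-1}+\Delta_{k}+\Delta_{k+1}$.

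After a translation, Lemma \ref{lem:loc} applies with $\vt=1$ and $h=b=l:=l(P)$. Since $\|g_{j,P,k}\|_{2}\lesssim2^{j-ks(p)}l^{n/2}$, it gives
\[
\|\tilde\Delta_{k}g_{j,P,k}\|_{0,p}\lesssim2^{j}|P|^{1/p}\big(2^{-k/2}+(2^{k}l)^{-1}\big)^{2s(p)}.
\]
Summing the $p$-th powers over $2^{-k}\leq l$, and then over $P$ and $j$, we obtain $\|f\|_{0,p}^{p}\lesssim\sum_{j}2^{jp}|\{G>2^{j}\}|\lesssim\|G\|_{p}^{p}$.

\subsection{Necessity}

Let $\chi$ be a bump function supported near $e_{1}$, and set
\[
\wh{v_{\la}}(\xi):=\la^{-\frac n2}\chi(\xi/\la),\qquad\wh{w_{\la}}(\xi):=\la^{-\frac{n+1}{4}}\chi(\xi_{1}/\la,\xi'/\la^{1/2}).
\]
For $X\in\{B,F\}$ and all $p$ and $r$,
\[
\|v_{\la}\|_{X^{s}_{p,r}}\eqsim\|w_{\la}\|_{s,p}\eqsim\la^{s+n(\frac12-\frac1p)},\qquad\|w_{\la}\|_{X^{s}_{p,r}}\eqsim\|v_{\la}\|_{s,p}\eqsim\la^{s+\frac{n+1}{2}(\frac12-\frac1p)}.
\]
Indeed, $\la^{n/2}\ph_{\w}(D)v_{\la}$ and $\la^{(n+1)/4}\ph_{\w}(D)w_{\la}$ satisfy \eqref{eq:kernel}, and the latter vanishes unless $|\w-e_{1}|\lesssim\la^{-1/2}$. With \eqref{eq:single} this gives the upper bounds for $\|\cdot\|_{s,p}$, and the lower bounds follow from H\"older's inequality and the case $p=2$. Testing on $v_{\la}$ and $w_{\la}$ shows that each embedding requires $s-t\geq\sigma(p,q)$.

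The wave packet transform of a Schwartz function decays rapidly. So, for a sum of $K$ Schwartz functions translated sufficiently far apart, $\|\cdot\|_{s,p}$ is comparable to the $\ell^{p}$ sum of the individual quasi-norms, uniformly in $K$. Translates of one low-frequency function show that $p\leq q$ is necessary. If $s-t=\sigma(p,q)$, then one of the two families above has comparable quasi-norms on both sides of the embedding. Adding $K$ normalized translates with lacunary frequencies gives $K^{1/r}\lesssim K^{1/p}$ in (a), and $K^{1/q}\lesssim K^{1/r}$ in (c).

Finally, let $p=q<\infty$, let $\phi\neq0$ be a Schwartz function with spectrum near zero, and set
\[
f_{p}:=\sum_{k=1}^{K}\la_{k}^{\frac{n-1}{2}(\frac1p-\frac12)}e^{i\la_{k}x_{1}}\phi,\qquad\la_{k}:=8^{k}.
\]
The quasi-norm of $f_{p}$ in $F^{\frac{n-1}{2}(\frac12-\frac1p)}_{p,r}$ is comparable to $K^{1/r}$. For $s=0$, the square function in (H4) is at most a multiple of $\lb x\rb^{-M}(|\w-e_{1}|+\la_{K}^{-1/2})^{-(n-1)/p}$. Hence $\|f_{p}\|_{0,p}\lesssim K^{1/p}$, and for $p\leq2$ we see that (b) requires $r\geq p$. For $p\geq2$ one has $\lb f_{p},f_{p'}\rb\eqsim K$, so that $\|f_{p}\|_{0,p}\gtrsim K^{1/p}$, and (d) requires $r\leq p$. This proves Theorem \ref{thm:emb}.\qed

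\section{Invariance under Fourier integral operators}\label{sec:FIO}

In this section we prove part (1) of Theorem \ref{thm:FIO}. After composing with $\lb D\rb^{-m}$, we have to show that an operator $T$ with symbol in $S^{0}_{\rho,\delta,\kappa}$ satisfies
\begin{equation}\label{eq:goal}
\|Tf\|_{s,p}\lesssim\|f\|_{s+L(p),p}.
\end{equation}

\subsection{Reductions}

We may suppose that the symbol vanishes near $\eta=0$. Indeed, a linear phase satisfies (G), so that (H3) covers its low-frequency part. Under the first two alternatives in (L), that part maps $F^{s_{1}}_{p,2}$ to $F^{s_{2}}_{p,2}$ for all $s_{1}$ and $s_{2}$, by \cite[Theorem 6.5]{IRS}. This result does not involve (G), and \eqref{eq:Sob} then applies, as in \cite{LRS}.

Next, we use a standard normalization of the phase (cf.~\cite[Section 3]{CIS}). By a finite partition of unity, let the symbol be supported where $|\hat\eta-\nu|\leq c$, for a small $c$. By Hadamard's theorem, $x\mapsto\partial_{\eta}\Phi(x,\nu)$ is a diffeomorphism of $\Rn$, and by (H3) it preserves $\HF{s,p}$. In the new coordinates $\Phi(x,\eta)=x\cdot\eta+r(x,\eta)$, where $r$ and $\partial_{\eta}r$ vanish for $\hat\eta=\nu$. Multiply $r$ by an angular cutoff of width $O(c)$ that equals $1$ on the support of the symbol. This does not change $T$, and for small $c$ we arrive at
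\begin{equation}\label{eq:near}
\|\partial^{2}_{x\eta}\Phi-\mathrm{Id}\|\leq\tfrac{1}{10}.
\end{equation}

Now (G) holds. So (H3) deals with bounded frequencies, and we may suppose that the symbol vanishes for $|\eta|\leq\la_{0}$, with $\la_{0}$ large. Also, (H3) settles the case $\mu=0$, in which $\kappa=1$ and $\delta\leq\frac12\leq\rho$. If $\delta<\rho$, then we replace both by the median of $\delta$, $\frac12$ and $\rho$. This enlarges the symbol class and does not change $L(p)$.

From now on, therefore, $\rho\leq\delta<1$ and $\mu>0$. Set
\begin{equation}\label{eq:scales}
b:=\la^{-\rho_{\flat}},\qquad\vt:=\la^{\delta_{\sharp}-1},\qquad h:=\max(\la^{-\kappa},b\vt),
\end{equation}
so that $h(b\vt)^{n-1}=\la^{\mu-n}$. Since $\mu>0$ and $\delta<1$, we can fix $\veps$ in the definition of packets such that $h_{0}\leq\min(h,\la^{-\delta})$.

A \emph{$\la$-symbol} is an element of a bounded subset of $S^{0}_{\rho,\delta,\kappa}$ that is supported where $|\eta|\eqsim\la$. Below, $a$ denotes an arbitrary $\la$-symbol. We write $\Phi_{z}(x,\eta):=\Phi(x,\eta)-\Phi(z,\eta)$, and note that
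\begin{equation}\label{eq:mixed}
|\Phi_{z}(x,\w)-\Phi_{z}(x,\w')|\lesssim|x-z|\,|\w-\w'|.
\end{equation}

\subsection{Estimates in $L^{2}$}

For a large integer $N$, set
\[
\Na f(z):=\big\|\lb\la^{\rho}y\rb^{-2N}(e^{i\Phi(z,D)}f)(y)\big\|_{L^{2}_{y}}.
\]
One has $(e^{i\Phi(z,D)}f)(y)=T_{1}(f(\cdot+y))(z)$, and $T_{1}$ is bounded on $L^{2}$. Hence
\begin{equation}\label{eq:N}
\|\Na f\|_{2}^{2}\lesssim\la^{-n\rho}\|f\|_{2}^{2}.
\end{equation}

\begin{lemma}\label{lem:L2}
Let $a$ and $a'$ be $\la$-symbols supported in $\Rn\times\Gamma$ and $\Rn\times\Gamma'$. Let $S$ be the norm of the operator from $L^{2}(\Gamma')$ to $L^{2}(\Gamma)$ with kernel $\lb\la^{-\delta}(\eta-\eta')\rb^{-M}$. Let $v>0$ satisfy $|\partial^{\beta}v|\lesssim\la^{\delta|\beta|}v$ for all $\beta$. Then
\[
|\lb vT_{a}f,vT_{a'}f'\rb|\lesssim S\Big(\sup_{z}\fint_{|x-z|\leq\la^{-\rho}}v^{2}\ud x\Big)\int_{\Rn}\Na f(z)\,\Na f'(z)\ud z.
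\]
\end{lemma}

\begin{proof}
Let $\chi_{z}(x):=\chi(\la^{\rho}(x-z))$, for a real bump function $\chi$ on the unit ball with $\int\chi^{2}=1$. Set $G_{z}:=\lb\la^{\rho}D_{\eta}\rb^{-2N}(e^{i\Phi(z,\cdot)}\wh f\,)$, so that $\|G_{z}\|_{2}\eqsim\Na f(z)$. Integration by parts in $\eta$ gives
\[
\chi_{z}(x)T_{a}f(x)=\int e^{i\Phi_{z}(x,\eta)}a_{z}(x,\eta)G_{z}(\eta)\ud\eta,
\]
where $(2\pi)^{n}a_{z}=e^{-i\Phi_{z}}\lb\la^{\rho}D_{\eta}\rb^{2N}(e^{i\Phi_{z}}\chi_{z}a)$. For $\alpha\neq0$, the function $(\la^{\rho}\partial_{\eta})^{\alpha}\Phi_{z}$ is $O(1)$ on the support of $\chi_{z}$, and its $x$-derivatives are $O(\la^{\rho})$. So $|\partial_{x}^{\beta}a_{z}|\lesssim\la^{\delta|\beta|}$.

By \eqref{eq:near}, the $x$-gradient of $\Phi(x,\eta)-\Phi(x,\eta')$ has size $\eqsim|\eta-\eta'|$, and the higher $x$-derivatives are $O(|\eta-\eta'|)$. Integration by parts in $x$ thus bounds $|\lb v\chi_{z}T_{a}f,v\chi_{z}T_{a'}f'\rb|$ by a multiple of
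\[
\int_{|x-z|\leq\la^{-\rho}}v^{2}\ud x\int_{\Gamma}\int_{\Gamma'}\frac{|G_{z}(\eta)|\,|G'_{z}(\eta')|}{\lb\la^{-\delta}(\eta-\eta')\rb^{M}}\ud\eta'\ud\eta.
\]
Now use that $\la^{n\rho}\int\chi_{z}^{2}\ud z=1$.
\end{proof}

One always has $S\lesssim\la^{n\delta}$, so $v=1$ recovers the $L^{2}$ bound from \cite{DS}:
\begin{equation}\label{eq:L2}
\|T_{a}f\|_{2}\lesssim\la^{L(2)}\|f\|_{2}.
\end{equation}
Next, let $u$ be a packet at $(y,\nu)$, and take
\[
v(x)=(1+\la^{2\delta}(\nu\cdot(x-y))^{2}+\la^{2\delta_{\flat}}|x-y|^{2})^{-n}.
\]
The averages of $v^{2}$ in the lemma are $O(\la^{-A_{1}})$, so $\|vT_{a}f\|_{2}\lesssim\la^{A_{2}/2}\|f\|_{2}$. Since $\|u/v\|_{2}\lesssim1$, it follows that
\begin{equation}\label{eq:adjL2}
\|T_{a}^{*}u\|_{2}\lesssim\la^{A_{2}/2}.
\end{equation}

\begin{proposition}\label{prop:lpL2}
Let $0<p<2$ and $f=\sum_{i\in I_{k}}c_{i}u_{i}$. Then $\|T_{a}f\|_{2}\lesssim\la^{\gamma(p)}\|c\|_{\ell^{p}}$. Moreover, let $p>1$, let $f'=\sum_{i}c_{i}'u_{i}$, and suppose that the directions $\nu_{i}$ occurring in $f$ and $f'$ lie within $\vt$ of $\w$ and $\w'$, respectively. Then
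\[
|\lb T_{a}f,T_{a}f'\rb|\lesssim\la^{2\gamma(p)}\lb(\w-\w')/\vt\rb^{-M}\|c\|_{\ell^{p}}\|c'\|_{\ell^{p}}.
\]
\end{proposition}

\begin{proof}
Let $\theta$ range over the Voronoi cells of a maximal $\la^{\rho_{\sharp}-1}$-separated subset of $S^{n-1}$. Let $f_{\theta}$ and $c_{\theta}$ be the parts of $f$ and $c$ with $\nu_{i}\in\theta$, and write $d:=\mathrm{dist}(\theta,\theta')$. We claim that, for arbitrary $c$ and $c'$,
\begin{align}
|\lb T_{a}f_{\theta},T_{a}f'_{\theta'}\rb|&\lesssim\la^{A_{1}}\lb d/\vt\rb^{-M}\|c_{\theta}\|_{\ell^{2}}\|c'_{\theta'}\|_{\ell^{2}},\label{eq:bil2}\\
|\lb T_{a}f_{\theta},T_{a}f'_{\theta'}\rb|&\lesssim\la^{A_{1}}(1+\la^{\rho-\frac12}d)^{-1}\|c_{\theta}\|_{\ell^{1}}\|c'_{\theta'}\|_{\ell^{1}}.\label{eq:bil1}
\end{align}
We may cut off $a$ to cones of aperture $O(\la^{\rho_{\sharp}-1})$ around $\theta$ and $\theta'$. For these cones Schur's test gives
\[
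S\lesssim\la^{\delta}\min(\la^{\delta},\la^{\rho_{\sharp}})^{n-1}\lb d/\vt\rb^{-M}=\la^{A_{1}+n\rho}\lb d/\vt\rb^{-M}.
\]
So \eqref{eq:bil2} follows from Lemma \ref{lem:L2}, \eqref{eq:N} and \eqref{eq:Bessel}.

For \eqref{eq:bil1} it suffices to consider two packets $u$ and $u'$, at $(y,\nu)$ and $(y',\nu')$. By \eqref{eq:bil2} we may suppose that $\rho>\frac12$ and $\la^{1/2-\rho}\leq|\nu-\nu'|\leq1$. Apply (P2) to $\beta(\eta)=\Phi(z,\eta)-\partial_{\eta}\Phi(z,\nu)\cdot\eta$, with the parameters $\la^{-1}$ and $\la^{-1/2}$. It shows that $e^{i\beta}$ is admissible, so $e^{i\Phi(z,D)}u$ is a packet at $(y-\partial_{\eta}\Phi(z,\nu),\nu)$. By Bernstein's inequality in the variables orthogonal to $\nu$, the weighted $L^{2}$ norms of a packet on lines parallel to $\nu$ are $O(\la^{(n-1)/4})$. Since $\la^{1/2}\leq\la^{\rho}\leq h_{0}^{-1}$, we get
\[
\Na u(z)\lesssim\la^{\frac{n-1}{2}(\frac12-\rho)}\big(1+\la^{1/2}|\partial_{\eta}\Phi(z,\nu)-y|+\la^{\rho}|\Phi(z,\nu)-\nu\cdot y|\big)^{-N},
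\]
and similarly for $u'$. Let $z''$ be the component of $z$ orthogonal to $\nu$ and $\nu'$. By \eqref{eq:near}, the map
\[
z\mapsto\Big(\frac{\Phi(z,\nu)+\Phi(z,\nu')}{|\nu+\nu'|},\frac{\Phi(z,\nu)-\Phi(z,\nu')}{|\nu-\nu'|},z''\Big)
\]
differs from an isometry by a map with Lipschitz constant at most $\frac14$. Using it as a change of variables, we find
\[
\int\Na u\,\Na u'\ud z\lesssim\frac{\la^{(n-1)(\frac12-\rho)}\la^{-2\rho}\la^{-\frac{n-2}{2}}}{|\nu-\nu'|}=\frac{\la^{-n\rho}}{\la^{\rho-1/2}|\nu-\nu'|}.
\]
Now Lemma \ref{lem:L2} gives \eqref{eq:bil1}.

For $p\leq1$ one has $\gamma(p)=A_{1}/2$, and the proposition follows from \eqref{eq:bil2}. For $1<p<2$, interpolation between \eqref{eq:bil2} and \eqref{eq:bil1} gives the bound $\la^{A_{1}}K(\theta,\theta')\|c_{\theta}\|_{\ell^{p}}\|c'_{\theta'}\|_{\ell^{p}}$, where
\[
K(\theta,\theta'):=\lb d/\vt\rb^{-M}(1+\la^{\rho-\frac12}d)^{1-\frac2p}.
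\]
For $t\geq\rho_{\sharp}$ there are $O(\la^{(n-1)(t-\rho_{\sharp})})$ cells within distance $\la^{t-1}$ of a given one. By \eqref{eq:gamma}, the rows and columns of $K$ therefore have weak $\ell^{p'/2}$ quasi-norm $O(\la^{2\gamma(p)-A_{1}})$. By the weak-type Young inequality \cite[Theorem 6.36]{Folland}, the same bound holds for $K:\ell^{p}\to\ell^{p'}$. Summing over $\theta$ and $\theta'$ proves the first statement. For the second, first take out a factor $\lb d/\vt\rb^{-M}\eqsim\lb(\w-\w')/\vt\rb^{-M}$.
\end{proof}

\subsection{The case $p<2$}

For $i\in I_{k}$, define $x_{i}$ by $\partial_{\eta}\Phi(x_{i},\nu_{i})=y_{i}$. We partition $I_{k}$ as follows. Choose a maximal $\vt$-separated set of directions $\w$, and assign each $i$ to an $\w$ nearest to $\nu_{i}$. For each $\w$, tile $\Rn$ by $(h,b,\w)$-boxes. A \emph{block} $B$ consists of those $i$, assigned to a given $\w$, for which $\partial_{\eta}\Phi(x_{i},\w)$ lies in a given box. Write the center of that box as $\partial_{\eta}\Phi(z,\w)$, and set
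\[
w_{B}(x):=1+b^{-1}|x-z|+h^{-1}|\Phi_{z}(x,\w)|.
\]
By Euler's identity, $w_{B}(x_{i})\lesssim1$ for $i\in B$.

\begin{proposition}\label{prop:block}
Let $0<p<2$, $0<q\leq2$, $t\in\R$ and $f_{B}=\sum_{i\in B}c_{i}u_{i}$. Then
\begin{align}
\|w_{B}^{M}Tf_{B}\|_{2}&\lesssim\la^{\gamma(p)}\|c\|_{\ell^{p}(B)},\label{eq:blockw}\\
\|Tf_{B}\|_{t,q}&\lesssim\la^{t+(\mu-n)(\frac1q-\frac12)+\gamma(p)}\|c\|_{\ell^{p}(B)}.\label{eq:blockq}
\end{align}
\end{proposition}

\begin{proof}
Use the coordinates $X:=\partial_{\eta}\Phi_{z}(x,\w)$, which is allowed by (H3), and set $\Psi(X,\eta):=\Phi_{z}(x,\eta)$. Then $\Psi(0,\eta)=0$, $\partial_{\eta}\Psi(X,\w)=X$ and $\Psi(X,\w)=\w\cdot X$. Let $\Ga$ be the class of sums of boundedly many functions
\[
g(X)=\int e^{i\Psi(X,\eta)}a(X,\eta)V(\eta)\ud\eta,\qquad V=e^{i\Phi(z,\cdot)}\sum_{j\in B}c_{j}\wh{u_{j}}.
\]
Here the $c_{j}$ are the given coefficients, the $u_{j}$ are arbitrary packets, and $a$ is an arbitrary $\la$-symbol supported where $|\hat\eta-\w|\lesssim\vt$. Then $Tf_{B}\in\Ga$, and $\|g\|_{2}\lesssim\la^{\gamma(p)}\|c\|_{\ell^{p}(B)}$ for all $g\in\Ga$, by Proposition \ref{prop:lpL2}. We claim that $\Ga$ is preserved by
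\begin{equation}\label{eq:ops}
b^{-1}X,\qquad h^{-1}\w\cdot X,\qquad(\la\vt)^{-1}e\cdot\partial_{X}\quad(e\perp\w,\ |e|=1).
\end{equation}

First, $b^{-1}\partial_{\eta}$ and $(\la h)^{-1}E$ preserve $\la$-symbols. They also preserve the form of $V$. Indeed, $\beta_{j}(\eta):=\Phi(z,\eta)-y_{j}\cdot\eta$ satisfies $|\partial\beta_{j}(\nu_{j})|\lesssim|z-x_{j}|\lesssim b$, and $|\beta_{j}(\nu_{j})|=|\Phi_{z}(x_{j},\nu_{j})|\lesssim h$ by \eqref{eq:mixed}. So (P1) and (P2) apply to $V=\sum_{j}c_{j}e^{i\beta_{j}}e^{iy_{j}\cdot\eta}\wh{u_{j}}$. Integration by parts now shows that the factors $b^{-1}\partial_{\eta}\Psi$ and $(\la h)^{-1}E\Psi=(\la h)^{-1}\Psi$ may be inserted into the integral without leaving $\Ga$.

We may also insert symbols in $S^{0}_{1,0}$. Moreover, we may insert $r/\vt$ if $r(X,\eta)$ is homogeneous of degree zero, has bounded derivatives on $\Rn\times S^{n-1}$ and vanishes for $\hat\eta=\w$. This is because $\la\vt\geq\la^{\rho}$.

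Now write $\partial_{\eta}\Psi=JX$, with $J(X,\eta):=\int_{0}^{1}(\partial_{X}\partial_{\eta}\Psi)(\tau X,\eta)\ud\tau$. By \eqref{eq:near}, $J$ is uniformly invertible, and $J(X,\w)=\mathrm{Id}$. The first two cases of \eqref{eq:ops} follow from
\[
\frac Xb=J^{-1}\frac{\partial_{\eta}\Psi}{b},\qquad\frac{\w\cdot X}{h}=\frac{\la}{|\eta|}\frac{\Psi}{\la h}+\frac{b\vt}{h}\,\frac{\w-J^{T}\hat\eta}{\vt}\cdot\frac Xb.
\]
The third holds because $e\cdot\partial_{X}\Psi$ vanishes for $\hat\eta=\w$, and because $\la\vt\geq\la^{\delta}$. This proves the claim, and with it \eqref{eq:blockw}.

For \eqref{eq:blockq}, note that $\partial_{X}\Psi=|\eta|(\w+O(\vt))$ on the support of the integrand. Let $\chi$ equal $1$ near the segment $[\frac18,8]\w$ and be supported in a small neighborhood of it. Then $|\partial_{X}\Psi-\xi|\gtrsim\la+|\xi|$ if $\chi(\xi/\la)\neq1$. For any $N$ we can write $g=\lb X\rb^{-2N}g'$ with $g'\in\Ga$, and integrate by parts in $X$ in the resulting formula for $\wh g(\xi)$. Each step gains a factor $\la^{\delta}/(\la+|\xi|)$. So all Schwartz seminorms of $(1-\chi(D/\la))g$ are $O(\la^{-M}\|c\|_{\ell^{2}(B)})$. By \eqref{eq:ops}, Lemma \ref{lem:loc} applies to $\chi(D/\la)g$, and this gives \eqref{eq:blockq}.
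\end{proof}

We now add up the blocks, and show for all $t\in\R$ that
\begin{equation}\label{eq:scale}
\Big\|T\sum_{i\in I_{k}}c_{i}u_{i}\Big\|_{t,p}\lesssim\la^{t+L(p)+\frac n2-\frac np}\|c\|_{\ell^{p}}.
\end{equation}
For $p\leq1$ this follows from \eqref{eq:blockq} with $q=p$, by subadditivity.

Let $1<p<2$. For blocks $B$ and $B'$, set
\[
D(B,B'):=|\w-\w'|/\vt+\inf_{x}(w_{B}(x)+w_{B'}(x)).
\]
Proposition \ref{prop:lpL2} and \eqref{eq:blockw} give
\[
|\lb Tf_{B},Tf_{B'}\rb|\lesssim\la^{2\gamma(p)}D(B,B')^{-M}\|c\|_{\ell^{p}(B)}\|c\|_{\ell^{p}(B')}.
\]
If $D(B,B')\leq R$, then $|\w-\w'|\leq R\vt$, and $w_{B'}(z)\lesssim R^{2}$ by \eqref{eq:mixed}. For a given $B$, this leaves $O(R^{3n})$ choices of $B'$. By Schur's test,
\begin{equation}\label{eq:mixednorm}
\Big\|\sum_{B}Tf_{B}\Big\|_{t,q}\lesssim\la^{t+(\mu-n)(\frac1q-\frac12)+\gamma(p)}\Big(\sum_{B}\|c\|_{\ell^{p}(B)}^{q}\Big)^{1/q}
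\end{equation}
holds for $q=2$ and $t=0$. By \eqref{eq:blockq}, it also holds for $q=1$ and all $t$. Keep the packets and the inner exponent $p$ fixed, and interpolate in $q$. This gives \eqref{eq:mixednorm} for $q=p$ and all $t$, which is \eqref{eq:scale}.

Finally, apply Proposition \ref{prop:packets} with $s+L(p)$ in place of $s$. Then \eqref{eq:scale} with $t=s\pm1$, and \eqref{eq:sum} with $g_{k}=T\Delta_{k}f$, prove \eqref{eq:goal} for $p<2$.

\subsection{The case $p\geq2$}

First, $\|T_{a}f\|_{t,2}\lesssim\la^{t+L(2)}\|f\|_{2}$ for all $t\in\R$. For $t\geq0$ this follows from \eqref{eq:L2} by differentiation. For $t<0$, the identity $e^{i\Phi}=-i|\partial_{x}\Phi|^{-2}\partial_{x}\Phi\cdot\partial_{x}e^{i\Phi}$ gives
\[
T_{a}=\la^{-1}\sum_{j=1}^{n}\partial_{x_{j}}T_{a_{j}}+\la^{\delta-1}T_{a_{0}}
\]
with $\la$-symbols $a_{0},\ldots,a_{n}$, and this can be iterated. Now \eqref{eq:sum} yields \eqref{eq:goal} for $p=2$.

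For $p>2$ we work with the adjoint.

\begin{proposition}\label{prop:adj}
Every packet $u$ satisfies $\|T^{*}u\|_{t,1}\lesssim\la^{t+L(\infty)-\frac n2}$ for all $t\in\R$.
\end{proposition}

\begin{proof}
Let $u$ be a packet at $(z,\nu)$. The spectrum of $T^{*}u$ avoids the origin, so by (H3) it suffices to estimate $g:=e^{i\Phi(z,D)}T^{*}u$. With $a$ the symbol of $T$,
\begin{equation}\label{eq:adj}
\wh g(\eta)=\int e^{-i\Phi_{z}(x,\eta)}\overline{a(x,\eta)}u(x)\ud x.
\end{equation}
For any $N$, write $u=\lb x-z\rb^{-2N}u'$ with a packet $u'$, insert the Fourier inversion formula for $u'$, and integrate by parts in $x$. By \eqref{eq:near}, one has $|\partial_{x}\Phi(x,\eta)-\xi|\gtrsim\la+|\eta|$ for $\xi\in\Gamma(\nu)$ and $|\eta|\geq\la_{0}$, unless $|\eta|\eqsim\la$ and $|\hat\eta-\nu|\leq\frac14$. Up to an error with Schwartz seminorms $O(\la^{-M})$, we may thus suppose that $\la$ is large and that $a$ is a $\la$-symbol supported where $|\hat\eta-\nu|\leq\frac12$.

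Let $\Ga^{*}$ be the class of sums of boundedly many functions \eqref{eq:adj}, for such $a$ and arbitrary packets $u$ at $(z,\nu)$. By \eqref{eq:adjL2}, its elements have $L^{2}$ norm $O(\la^{A_{2}/2})$. Without leaving $\Ga^{*}$, we may insert symbols in $S^{0}_{1,0}$ and the factors $\la^{1/2}(x-z)$ and $h^{-1}\nu\cdot(x-z)$ into the integral.

Let $\Pi$ be the orthogonal projection onto $\nu^{\perp}$. Since $\la\vt=\max(\la^{1/2},\la^{\delta})$, integration by parts allows us to insert $(\la\vt)^{-1}\Pi\partial_{x}\Phi(x,\eta)$. Taylor's formula then allows us to replace $x$ by $z$ in this factor. By \eqref{eq:near}, the derivative of $v\mapsto\Pi\partial_{x}\Phi(z,\nu+v)$ on $\nu^{\perp}$ is within $\frac1{10}$ of the identity. So this map has a unique zero $v_{0}$, and $|v_{0}|\leq\frac19$. Let $\w$ be the direction of $\nu+v_{0}$. For $|\hat\eta-\nu|\leq\frac12$, the vector $\hat\eta-\w$ is a uniformly smooth matrix times $\Pi\partial_{x}\Phi(z,\hat\eta)$. Hence multiplication by $(\hat\eta-\w)/\vt$ preserves $\Ga^{*}$.

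The operator $b^{-1}\partial_{\eta}$ preserves $\Ga^{*}$ as well, since $\partial_{\eta}\Phi_{z}$ vanishes for $x=z$. So does $(\la h)^{-1}E$, because $E\Phi_{z}=\Phi_{z}$ and
\begin{align*}
\frac{\Phi_{z}(x,\eta)}{\la h}&=\frac{\nu\cdot\partial_{x}\Phi(z,\eta)}{\la}\,\frac{\nu\cdot(x-z)}{h}+\frac{b\vt}{h}\,\frac{\Pi\partial_{x}\Phi(z,\eta)}{\la\vt}\cdot\frac{x-z}{b}\\
&\quad+\sum_{|\alpha|=2}r_{\alpha}(x,\eta)\frac{(x-z)^{\alpha}}{h},
\end{align*}
with $r_{\alpha}\in S^{0}_{1,0}$ for $|\eta|\eqsim\la$. Finally, so does
\[
h^{-1}\w\cdot\partial_{\eta}=\frac{\la}{|\eta|}\frac{E}{\la h}+\frac{b\vt}{h}\,\frac{\w-\hat\eta}{\vt}\cdot\frac{\partial_{\eta}}{b}.
\]
Now Lemma \ref{lem:loc} gives $\|g\|_{t,1}\lesssim\la^{t+(\mu-n)/2+A_{2}/2}$, as required.
\end{proof}

The first paragraph of this proof also shows that $\|T^{*}\phi(\cdot-z)\|_{t,1}\lesssim1$ uniformly in $z$, where $\wh\phi=\psi_{0}(\cdot/2)$. This controls $T^{*}\Delta_{0}g=\int T^{*}\phi(\cdot-z)\Delta_{0}g(z)\ud z$. Together with Propositions \ref{prop:packets} and \ref{prop:adj}, it shows that
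\[
\|T^{*}g\|_{t,p'}\lesssim\|g\|_{t+L(p),p'}
\]
for $p=\infty$ and all $t$. We have also proved this for $p=2$, and $L$ is affine in $1/p$ for $p\geq2$. Interpolation and duality give \eqref{eq:goal} for $2<p\leq\infty$. This proves part (1) of Theorem \ref{thm:FIO}.\qed

\section{Sharpness of the order}\label{sec:sharp}

In this section we prove part (2) of Theorem \ref{thm:FIO}. Throughout, $\Phi(x,\eta)=x\cdot\eta$, and for $f$ of frequency $\la$ we write $[f]_{p}:=\la^{n(\frac1p-\frac12)}\|f\|_{0,p}$.

Suppose that \eqref{eq:inv} holds for all $a\in S^{m}_{\rho,\delta,\kappa}$. By Fatou's lemma, the symbols for which it holds with a given constant form a closed set. By Baire's theorem, the constant is then uniform on bounded sets. So $\la$-symbols $a$ and Schwartz functions $f,f'$ of frequency $\la$ satisfy
\begin{equation}\label{eq:test}
[T_{a}f]_{p}\lesssim\la^{-m}[f]_{p},\qquad|\lb T_{a}f,f'\rb|\lesssim\la^{-m}[f]_{p}[f']_{p'}.
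\end{equation}
The first inequality holds if $T_{a}f$ has frequency $\la$, and the second if $p\geq1$. We have to deduce that $-m\geq L(p)$.

Call a function $g$ of frequency $\la$ \emph{$u$-spread}, for $2<u\leq\infty$, if $\|g\|_{2}\eqsim1$ and $[g]_{u}\lesssim\la^{\mu(\frac1u-\frac12)}$. By \eqref{eq:single} and H\"older's inequality, such a $g$ satisfies
\begin{equation}\label{eq:spread}
[g]_{p}\gtrsim\la^{\mu(\frac1p-\frac12)}\qquad(0<p\leq2).
\end{equation}

\subsection{Fourier multipliers}

Suppose that $\delta\leq\rho_{\flat}$. Set $\Lambda_{1}:=\la^{1-\kappa}$ and $\Lambda_{2}:=\la^{1/2-\rho_{\flat}}$, so that $\la^{\mu}=\max(\Lambda_{1},\Lambda_{2})\Lambda_{2}^{n-1}$. Write $\xi=(\la r,\la^{1/2}v)$, and let $\wh f(\xi)=\la^{-(n+1)/4}\chi(r,v)$, for a bump function $\chi$ near a point $(1,v_{0})$ with $|v_{0}|=1$. Then $[f]_{p}\lesssim1$ for $p\leq2$, by Lemma \ref{lem:loc}. Set
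\[
\phi:=\begin{cases}\Lambda_{1}r^{2}&\text{if }\rho\geq\frac12,\\
\Lambda_{1}r^{2}+\Lambda_{2}|v|^{2}&\text{if }\rho<\frac12\text{ and }\Lambda_{1}\geq\Lambda_{2},\\
\Lambda_{2}|v|^{2}/r^{2}&\text{if }\rho<\frac12\text{ and }\Lambda_{1}<\Lambda_{2}.\end{cases}
\]
In the last case $E\phi=0$, and $|v|^{2}/r^{2}$ has a nondegenerate Hessian. Multiplying $e^{i\phi}$ by a cutoff, in $\xi/\la$ in the first case and in $(r,v)$ otherwise, gives a $\la$-symbol $a$ that equals $e^{i\phi}$ on the spectrum of $f$.

By stationary phase, $\|a(D)f\|_{\infty}\lesssim\la^{\frac{n+1}{4}-\frac\mu2}$. By \eqref{eq:kernel} and \eqref{eq:single}, $a(D)f$ is $\infty$-spread. So \eqref{eq:test} and \eqref{eq:spread} give $-m\geq L(p)$ for $p\leq2$. The case $p>2$ follows by applying the second inequality in \eqref{eq:test} to $\lb\overline{a}(D)a(D)f,f\rb\eqsim1$, since $[a(D)f]_{p}\lesssim\la^{\mu(\frac1p-\frac12)}$ by H\"older's inequality.

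\subsection{Test functions}

From now on $\delta>\rho_{\flat}$. If $\delta\leq\rho$, then $\rho>\frac12$, and the subclass $S^{m}_{\kappa,\delta}$ has the same $L(p)$. So we may suppose that $\kappa=\rho$. We use $b$, $\vt$ and $h$ from \eqref{eq:scales}.

Fix a Schwartz function $\phi$ with $\|\phi\|_{2}=1$ and with spectrum in $\{|\xi|\leq\frac1{100}\}$. For $\la^{-\rho}\leq H\leq h$, set
\[
\phi_{H}(x):=(Hb^{n-1})^{-1/2}\phi(x_{1}/H,x'/b).
\]
Let $\Omega_{H}$ be the set of points of the lattice $H^{-1}\Z\times b^{-1}\Z^{n-1}$ in the box
\[
[\la,2\la]\times[-\la^{\delta_{\sharp}},\la^{\delta_{\sharp}}]^{n-1}+3\la^{\delta}e_{2}.
\]
Then $\#\Omega_{H}\eqsim\la^{\mu}H/h$, and the functions $e^{i\xi\cdot x}\phi_{H}$, for $\xi\in\Omega_{H}$, are orthonormal.

\begin{lemma}\label{lem:random}
Let $2<u<\infty$, and let $\Omega\subseteq\Omega_{H}$ satisfy $\#\Omega\eqsim\#\Omega_{H}$. Suppose that $\Omega$ is partitioned into $X$ sets $Q$, possibly empty, with $\#Q\lesssim\#\Omega/X$. Then there are trigonometric polynomials $G_{Q}$, with frequencies in $Q$ and with $\|G_{Q}\|_{\infty}\lesssim\log\la$, such that $g:=X^{-1/2}\phi_{H}\sum_{Q}G_{Q}$ is $u$-spread and $\|g\|_{2}=1$.
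\end{lemma}

\begin{proof}
Set $G_{Q}:=(X/\#\Omega)^{1/2}\sum_{\xi\in Q}\pm e^{i\xi\cdot x}$, with independent random signs. By the Salem--Zygmund inequality \cite[Chapter 6]{Kahane}, all the $L^{\infty}$ bounds hold with probability at least $\frac34$. Consider
\[
S(x,\w)^{2}:=\frac{1}{\#\Omega}\sum_{\xi\in\Omega}|\ph_{\w}(D)(e^{i\xi\cdot}\phi_{H})(x)|^{2},
\]
which has integral $O(1)$ over $\Sp$. Periodization, Parseval's identity and the Cauchy--Schwarz inequality give
\[
\#\Omega\cdot S(x,\w)^{2}\lesssim\int|K_{\w}(x-y)|^{2}\lb y_{1}/H\rb^{-M}\ud y.
\]
Wherever $S\neq0$, the right-hand side is $O(\la^{n}H/h)$. For $H=h$ this is clear from \eqref{eq:kernel}. If $H<h$, then $\rho,\delta>\frac12$ and $h=\la^{-1/2}\vt$. In that case $|\w-e_{1}|\eqsim\vt$ on the support of $S$, and \eqref{eq:kernel} gives the bound $\la^{n+1/2}H/\vt=\la^{n}H/h$.

Hence $S^{2}\lesssim\la^{n-\mu}$. By Khintchine's inequality and \eqref{eq:single}, the expectation of $\|g\|_{0,u}^{u}$ is $O(\la^{(n-\mu)(u/2-1)})$. So $g$ is $u$-spread with probability at least $\frac34$.
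\end{proof}

Next, let $w$ be a tensor product of bump functions, equal to $1$ on $[1,2]\times[-1,1]^{n-1}$ and supported in $[\frac12,3]\times[-2,2]^{n-1}$. For $\rho\leq\tau\leq1$, set
\begin{align*}
P_{\tau}(x)&:=\sum_{\zeta\in\la^{\tau}\Z^{n}}w(\zeta_{1}/\la,\zeta'/\la^{1/2})e^{i\zeta\cdot x},\\
\mathcal{Z}_{\tau}&:=\la^{\tau}\Z^{n}\cap\big([\la,2\la]\times[-\la^{1/2},\la^{1/2}]^{n-1}\big).
\end{align*}
Then $Z_{\tau}:=\#\mathcal{Z}_{\tau}\eqsim\la^{1-\tau+(n-1)(1/2-\tau_{\flat})}$. By Poisson summation, the mean of $|P_{\tau}|^{p}$ over a period is $O(Z_{\tau}^{p-1})$.

Let $\Theta\subseteq\R^{n-1}$ be a $\la^{-1/2}$-separated set of $K$ points with $|\theta|\leq\min(1,H\la^{1/2})$, and set
\[
f_{\tau,\Theta}(x):=\phi_{H}(x)\sum_{\theta\in\Theta}P_{\tau}(x_{1}+\theta\cdot x',x').
\]
The term with index $\theta$ has $L^{p}$ quasi-norm $O((Hb^{n-1})^{\frac1p-\frac12}Z_{\tau}^{1-\frac1p})$. It has frequency $\la$, and its spectrum lies within angle $O(\la^{-1/2})$ of $(1,\theta)$. On such functions $\ph_{\w}(D)$ has $L^{p}$ bound $O(\la^{(n-1)/4})$ for all $p>0$, by rescaling and \cite[Section 1.5]{Triebel}, and each $\w$ sees $O(1)$ terms. Since $\la^{(n+1)/2}b^{n-1}\eqsim\la^{\rho}Z_{\rho}$, \eqref{eq:single} gives
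\begin{equation}\label{eq:comb}
[f_{\tau,\Theta}]_{p}\lesssim K^{1/p}Z_{\tau}^{1/2}\big(H\la^{\rho}Z_{\rho}/Z_{\tau}\big)^{\frac1p-\frac12}.
\end{equation}

From here on $\tau:=\max(\rho,\delta)$, so that $Z_{\rho}/Z_{\tau}\eqsim\la^{A_{1}}$. Let $\pi(\xi)$ be a point of $\mathcal{Z}_{\tau}$ nearest to $\xi$. Let $\chi$ be a bump function that equals $1$ for $|\eta|\leq\frac15$ and vanishes for $|\eta|\geq\frac13$.

\subsection{The case $p\leq2$}

If $\delta\leq\rho$, or if the maximum in \eqref{eq:gamma} is zero, take $\Theta=\{0\}$ and $H=\la^{-\rho}$. Otherwise, let $t$ attain the maximum, and take
\[
\Theta=\{\theta\in10\la^{\rho_{\sharp}-1}\Z^{n-1}:|\theta|\leq\la^{t-1}\},\qquad H=\max(\la^{-\rho},\la^{t-3/2}).
\]
In either case $\la^{\gamma(p)}\eqsim\la^{A_{1}/2}K^{1-\frac1p}(H\la^{\rho})^{\frac12-\frac1p}$.

The function $f:=f_{\rho,\Theta}$ is $\phi_{H}$ times a sum of exponentials with $\la^{\rho}$-separated frequencies. The coefficients equal $1$ on
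\[
\Xi:=\{(\zeta_{1},\zeta_{1}\theta+\zeta'):\zeta\in\mathcal{Z}_{\rho},\ \theta\in\Theta\}.
\]
One has $|\xi-\pi(\xi)|\lesssim\la^{\delta}$ on $\Xi\cup\Omega_{H}$. For $\delta\leq\rho$ this holds because $\pi(\xi)=(\xi_{1},0)$. The fibers of $\pi$ in $\Omega_{H}$ have $O(\#\Omega_{H}/Z_{\tau})$ elements, so Lemma \ref{lem:random} provides polynomials $(G_{\zeta})_{\zeta\in\mathcal{Z}_{\tau}}$ and a $4$-spread function $g$, with $X=Z_{\tau}$. Each fiber of $\pi$ in $\Xi$ contains a set $\Xi_{\zeta}$ of $J$ elements, for a fixed $J\eqsim KZ_{\rho}/Z_{\tau}$. Set
\[
a(x,\eta):=\sum_{\zeta\in\mathcal{Z}_{\tau}}\sum_{\xi\in\Xi_{\zeta}}e^{-i\xi\cdot x}G_{\zeta}(x)\chi(\la^{-\rho}(\eta-\xi)).
\]
By Bernstein's inequality, $a/\log\la$ is a $\la$-symbol. Moreover, $T_{a}f=JZ_{\tau}^{1/2}g$. Now \eqref{eq:test}, \eqref{eq:spread} and \eqref{eq:comb} give
\[
\la^{-m}\log\la\gtrsim\frac{KZ_{\rho}Z_{\tau}^{-1/2}\la^{\mu(\frac1p-\frac12)}}{K^{1/p}Z_{\rho}^{1/2}(H\la^{\rho})^{\frac1p-\frac12}}\eqsim\la^{L(p)},
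\]
so that $-m\geq L(p)$.

\subsection{The case $p>2$}

Take $H=\la^{-\rho}$. Let $\Omega$ consist of the points of $\Omega_{H}$ within distance $\la^{\rho}/10$ of some $q\in\la^{\rho}\Z^{n}$, and group them according to $q$. Then $\#\Omega\eqsim\#\Omega_{H}$, and there are $X\eqsim Z_{\tau}\la^{A_{1}+A_{2}}$ groups, each of size $O(\#\Omega/X)$. Let $G_{q}$ and $g$ be as in Lemma \ref{lem:random}, with $u=p$ if $p<\infty$. Set
\[
a(x,\eta):=\sum_{q}e^{i\pi(q)\cdot x}\overline{G_{q}(x)}\chi(\la^{-\rho}(\eta-q)).
\]
The frequencies of $G_{q}$ lie within $O(\la^{\delta})$ of $\pi(q)$, so $a/\log\la$ is again a $\la$-symbol. Also, $T_{a}g=X^{-1/2}\phi_{H}\sum_{q}e^{i\pi(q)\cdot x}|G_{q}|^{2}$. The spectrum of $|\phi_{H}G_{q}|^{2}$ contains no nonzero point of $\la^{\tau}\Z^{n}$, so
\[
\lb T_{a}g,f_{\tau,\{0\}}\rb=X^{-1/2}\sum_{q}\|\phi_{H}G_{q}\|_{2}^{2}=X^{1/2}.
\]
For $p<\infty$, \eqref{eq:test} and \eqref{eq:comb} now give
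\[
\la^{-m}\log\la\gtrsim\frac{X^{1/2}}{\la^{\mu(\frac1p-\frac12)}Z_{\tau}^{1/2}\la^{A_{1}(\frac12-\frac1p)}}\eqsim\la^{L(p)}.
\]
For $p=\infty$, (H2) gives $[g]_{\infty}\lesssim[g]_{u}$. The same computation then yields $-m\geq L(\infty)-\mu/u$ for every $u<\infty$. This completes the proof of Theorem \ref{thm:FIO}.\qed

\end{document}
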